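\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem*{ass*}{Assumption}
\numberwithin{equation}{section}
\let\on=\operatorname
\def\R{\mathbb R}
\def\g{\overline g}
\def\p{\partial}
\def\ep{\varepsilon}
\def\Imm{\on{Imm}}
\def\Diff{\on{Diff}}
\def\vol{\on{vol}}
\def\Vol{\on{Vol}}
\def\dist{\on{dist}}
\def\grad{\on{grad}}
\def\Tr{\on{Tr}}
\def\Cap{\on{cap}}
\def\im{\on{im}}

\begin{document}

\title[Completeness of Sobolev metrics on shape space]{Completeness of Sobolev metrics on shape space in spheres and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58B20, 58D10, 58E10}

\begin{abstract}
Let $M$ be a closed manifold of any dimension $m\ge2$, and let $(N,\g)$ be a sphere or a hyperbolic space of any larger dimension. We consider the Sobolev metrics with constant coefficients
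$$G_f(h,h)=\sum_{j=0}^k a_j\int_M|\nabla^jh|^2\vol(f^*\g)$$
on the space of immersions of $M$ into $N$. For all sufficiently large $k$ we show that geodesics exist for all time, on the space of immersions and on shape space. The space of $H^k$-immersions is metrically complete, and any two points of one component are joined by a minimizing geodesic. This proves Mumford's completeness conjecture for these ambient spaces, in every dimension and codimension. We also bound the Fr\'echet distance in terms of the geodesic distance. The proof uses the curvature of $N$ and does not apply to flat ambient space.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric on a space of shapes is used through its geodesics. Shapes are compared along shortest paths, and data are linearized by the exponential mapping. Both operations presuppose that a shape cannot degenerate along a path of finite length.

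For closed curves this is guaranteed by any Sobolev metric of order at least two. In higher dimensions the Sobolev inequalities that would prevent degeneration depend on the shape, and they degenerate with it. This work shows how to keep them under control when the ambient space has constant non-zero curvature.

\subsection{The shape spaces and metrics used in this work}\label{in:sh}

Let $\Imm=\Imm(M,N)$ be the manifold of smooth immersions of a closed manifold $M$ into a Riemannian manifold $(N,\g)$. \emph{Shape space} is the quotient $B_i=\Imm/\Diff(M)$. A tangent vector at $f\in\Imm$ is a section $h$ of $f^*TN$. The \emph{Sobolev metric of order $k$ with constant coefficients} is
\begin{equation}\label{eq:G}
G_f(h,h)=\sum_{j=0}^k a_j\int_M|\nabla^jh|^2\vol(g),\qquad a_j\ge0,\quad a_0,a_k>0 .
\end{equation}
Norms, covariant derivatives and volume are those of $g=f^*\g$ and $\g$. The metric is invariant under $\Diff(M)$ and descends to $B_i$. The space of immersions of Sobolev class $H^k$ is denoted by $\Imm^k$.

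\subsection{Where this work comes from}

Michor and Mumford showed that the metric of order zero has vanishing geodesic distance on shape space \cite{MM05}, and they studied metrics of higher order on plane curves \cite{MM07}. Bauer, Harms and Michor \cite{BHM} extended these metrics to arbitrary $M$ and $N$ and proved local well-posedness of the geodesic equation. The metrics \eqref{eq:G} include those of \cite[section~8.1]{BHM}. In \cite[sections 1.5 and 9.4]{BHM} it is asked, with $N=\R^n$ in the latter place, whether a Sobolev distance of high order controls the Fr\'echet distance.

Around 2013 Mumford conjectured that Sobolev metrics of sufficiently high order on spaces of immersions are geodesically complete; see \cite[section~1]{BMW}. Bruveris, Michor and Mumford \cite{BrMM} proved this for plane curves. They raised the question for $\Imm(M,N)$ and named the lack of uniform Sobolev inequalities as the obstacle. For curves, metric completeness and minimizing geodesics were obtained in \cite{Br}, curved ambient spaces were treated in \cite{BMM}, and fractional orders in \cite{BHeM}.

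Bauer, Maor and Wirth \cite{BMW} proved completeness for two-dimensional surfaces in $\R^n$, for metrics that contain the mean curvature as a weight. The weight gives access to the Michael--Simon inequality. They leave open higher dimensions, curved ambient spaces, and metrics without weights.

\subsection{Flat versus curved ambient space}\label{in:fl}

Completeness follows once $\|\nabla h\|_{L^\infty}$ is bounded by the $G$-norm of $h$, uniformly on metric balls. This bound deteriorates where $(M,g)$ is thin. For example, let $f$ be the product in $\R^{2m}$ of a unit circle with $m-1$ circles of radius $\ep$, and let $h$ be the radial field of the unit circle. Then $h$ stretches $M$ at unit rate, at a cost of order $\ep^{(m-1)/2}$.

If $N$ has constant curvature $K\ne0$, such motions do not exist for $m\ge3$. The commutator of two covariant derivatives is then $K$ times an infinitesimal rotation of the tangent space of the immersion. So bounds on the derivatives of $h$ give bounds on the derivatives of certain tensors that contain $Tf$. Where $h$ stretches $M$, these tensors keep $m-1$ tangent directions from turning, and $M$ can be thin in one direction only. One thin direction does no harm, because modulo reparametrizations a ball of radius $r$ is deformed only at the rate $r(|\nabla h|+|\nabla^2h|)$.

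\subsection{Contributions of this work}\label{in:co}

\begin{thm*}
Let $M$ be a closed connected manifold of dimension $m\ge2$. Let $N$ be a complete Riemannian manifold of dimension $n>m$, with constant sectional curvature $K\neq0$ and positive injectivity radius. Let $G$ be a metric \eqref{eq:G} of order $k\ge42m^4$.
\begin{enumerate}
\item Every geodesic in $\Imm$ exists for all time. The same holds for geodesics in $B_i$, that is, for the projections of horizontal geodesics.
\item $\Imm^k$ is metrically and geodesically complete.
\item Any two elements of a connected component of $\Imm^k$ are joined by a minimizing geodesic in $\Imm^k$.
\item For each $F_0\in B_i$ there is a constant $C$ such that the Fr\'echet distance from $F_0$ to any shape at geodesic distance $L$ is at most $CL(1+L)^{m^2}$.
\end{enumerate}
\end{thm*}

\begin{itemize}
\item The theorem applies to spheres, hyperbolic spaces and their compact quotients. It puts no restriction on the dimension, codimension or topology of the shapes, and the metric contains no weights. The case $m=1$ is in \cite{BMM}.
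\item The main estimate is a Sobolev inequality that holds uniformly on metric balls, with a constant that grows polynomially in the radius (theorem~\ref{ge:so}).
\item Flat ambient space and the operators $1+A\Delta^p$ of \cite{BHM} are not covered. The bound on $k$ is far from the value $m/2+1$ suggested by scaling, and no attempt has been made to optimize it.
\end{itemize}

\section{Content of this work}

The proof has three parts.
\begin{itemize}
\item In section~\ref{ca} the Sobolev constant at a scale $r$ is expressed through the \emph{capacity of points}. The variation of the capacity is estimated in two ways: by the rate of stretching, and by $r$ times the first two derivatives of the velocity.
\item In section~\ref{st} it is shown that \emph{one of these two quantities is always small}. Only here is the curvature of $N$ used.
\item In section~\ref{ge} the two results are combined to a Sobolev inequality on metric balls and to the bound for the \emph{Fr\'echet distance}.
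\end{itemize}
Section~\ref{no} fixes the notation and contains some linear algebra. Section~\ref{co} deduces \emph{completeness}, following the scheme of \cite{Br,BMM,BMW}.

\section{Differential geometry of immersions and notation}\label{no}

\subsection{Basic assumptions and conventions}

\begin{ass*}
$M$, $N$ and $G$ are as in theorem~\ref{in:co}.
\end{ass*}

For an immersion $f$ put $E=f^*TN$ and $\beta=Tf$. Thus $\beta:TM\to E$ is isometric. Distances $d(x,y)$ and balls $B(x,\rho)$ in $M$ refer to $g=f^*\g$. The symbol $|\cdot|$ denotes the tensor norm, $\|\cdot\|$ the operator norm, and $U^*$ the pointwise adjoint of a bundle map $U$. Positive constants $c,C$ may change from line to line. The notation $A\asymp B$ means $cA\le B\le CA$.

\subsection{Sobolev norms}\label{no:so}

Put $\|h\|_k^2=\sum_{j\le k}\|\nabla^jh\|_{L^2}^2$ and $\|h\|_G^2=G_f(h,h)$. Partial integration gives
$$\|\nabla^jh\|_{L^2}^2\le\sqrt m\,\|\nabla^{j-1}h\|_{L^2}\|\nabla^{j+1}h\|_{L^2}.$$
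Hence $\|h\|_k\asymp\|h\|_G$, with constants independent of $f$.

Hamilton's interpolation inequality \cite[corollary~12.6]{Ha} will be used in the form
\begin{equation}\label{eq:ham}
\int_M|\nabla W|^{2m}\vol(g)\le C\,\|W\|_{L^\infty}^{2m-2}\int_M|\nabla^mW|^2\vol(g).
\end{equation}
The constant depends only on $m$. The proof uses only partial integration and H\"older's inequality, so it applies to tensor fields with values in $E$.

\subsection{Variation of the metric}

For $h\in\Gamma(E)$ regard $\nabla h$ as a map $TM\to E$. The \emph{rate of stretching} is
$$\alpha=(\nabla h)^*\beta,\qquad g(X,\alpha Y)=\g(\nabla_Xh,Tf.Y).$$
Along a path of immersions with velocity $f_t=h$ one has \cite[section~5.5]{BHM}
\begin{equation}\label{eq:var}
\p_tg=2\on{Sym}\g(\nabla h,Tf),\qquad |\p_tg|\le2|\alpha|\le2|\nabla h| .
\end{equation}

\subsection{Swapping covariant derivatives}

Define a two-form $\omega$ with values in the skew endomorphisms of $E$ by
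$$\omega(X,Y)s=\g(\beta Y,s)\,\beta X-\g(\beta X,s)\,\beta Y .$$
The curvature of $E$ is $K\omega$. So every section $Q$ of $\on{End}(E)$ satisfies
\begin{equation}\label{eq:ricci}
[\omega(X,Y),Q]=K^{-1}\big(\nabla^2_{X,Y}Q-\nabla^2_{Y,X}Q\big).
\end{equation}
The curvature of $M$ does not appear here, since $Q$ has no indices in $TM$.

\subsection{Commutators with the curvature}\label{no:al}

\begin{lem*}
The following holds at each point of $M$, with constants that depend only on $m$ and $n$.
\begin{enumerate}
\item Let $Q$ be a symmetric endomorphism of $E$. Put $P=\beta\beta^*$ and $\lambda=\Tr(PQ)/m$. Then
$$|Q-\lambda P-(1-P)Q(1-P)|\le C\,|[\omega,Q]|.$$
\item Let $U$ be a linear map with values in $E$. Then $|[\omega,UU^*]|\le C|U|\,|U^*\beta|$.
\item Let $\Pi$ be an orthogonal projection of $E$. Put $a=\Pi\beta$, $b=(1-\Pi)\beta$ and $D=(1-\Pi)[\omega,\Pi]$. Then
$$\g(t,Ds)=(t^*b)\wedge(s^*a)\quad\text{for }s,t\in E,\qquad |[\omega,\Pi]|\asymp|D|\asymp\|a\|\,\|b\| .$$
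\item For $s\in E$ one has $|[\omega,ss^*]|\ge c\,|s^*\beta|^2$.
\end{enumerate}
\end{lem*}

\begin{proof}
(1) The $\omega(X,Y)$ span $\mathfrak{so}(\im\beta)$. Since $m\ge2$, the symmetric endomorphisms that commute with this algebra are exactly those of the form $\lambda P+(1-P)Q(1-P)$. All $\beta$ are conjugate under the orthogonal group, so the constant is uniform.

(2) This follows from $\omega=P\omega P$.

(3) One has $D=(1-\Pi)\omega\Pi$ and $[\omega,\Pi]=D+D^*$. This gives the formula for $D$ and the upper bound. Choose an orthonormal basis $X_i$ that diagonalizes $a^*a$, and hence $b^*b=1-a^*a$, such that $|aX_1|\ge\dots\ge|aX_m|$. Then
$$|D(X_m,X_1)|\ge|bX_m|\,|aX_1|=\|b\|\,\|a\|.$$

(4) Apply (3) to the projection onto $\R s$. Here $\|b\|=1$, because $m\ge2$. So $|[\omega,ss^*]|\asymp|s|\,|s^*\beta|\ge|s^*\beta|^2$.
\end{proof}

\section{The capacity of points}\label{ca}

\subsection{Capacity and Sobolev inequalities}\label{ca:so}

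For $0<r\le1$ and $u\in W^{1,2m}(M)$ put
$$e(u)=r^{-m}\big(r^{2m}|du|^{2m}+|u|^{2m}\big).$$
The \emph{capacity} of $x\in M$ at scale $r$ is
$$\Cap_r(x)=\min\Big\{\int_Me(u)\vol(g):\ u(x)=1\Big\}.$$
Point evaluation is continuous on $W^{1,2m}$, and the functional is convex and coercive. So the minimum is attained and positive. For a fixed smooth metric, Morrey's inequality in coordinate balls shows that $\Cap_r(x)$ is bounded below uniformly in $x\in M$ and $r\in(0,1]$.

\begin{lem*}
Suppose that $\Cap_r\ge\kappa>0$ on $M$. Then $\Vol B(x,r)\ge\kappa r^m/2$ for all $x$, and
\begin{equation}\label{eq:sob}
\|\nabla^jh\|_{L^\infty}\le C\kappa^{-1/2}r^{-m/2}\|h\|_k\qquad\text{for }0\le j\le k-m .
\end{equation}
\end{lem*}

\begin{proof}
For the first claim test with $u=(1-d(x,\cdot)/r)_+$. For the second let $W=\nabla^jh$, and test with $u=|W|/|W(x)|$ at a maximum $x$ of $|W|$. Since $|d|W||\le|\nabla W|$, inequality \eqref{eq:ham} gives
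\begin{align*}
\kappa r^m\|W\|_{L^\infty}^{2m}&\le\int_M\big(|\nabla W|^{2m}+|W|^{2m}\big)\vol(g)\\
&\le C\|W\|_{L^\infty}^{2m-2}\big(\|\nabla^mW\|^2_{L^2}+\|W\|_{L^2}^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{Decay of the minimizer}\label{ca:de}

\begin{lem*}
Let $u$ be the minimizer for $\Cap_r(x)$ and put $d=d(x,\cdot)$. With constants that depend only on $m$,
$$\int_{d>s}e(u)\vol(g)\le Ce^{-cs/r}\Cap_r(x),\qquad \int_Md\,e(u)\vol(g)\le Cr\Cap_r(x).$$
\end{lem*}

\begin{proof}
This is the hole-filling argument of \cite{Wi}. Call the first integral $I(s)$. Let $\chi$ be $1$ for $d\le s$, $0$ for $d\ge s+r$, and linear in $d$ in between. Comparing $u$ with $\chi u$ gives
$$I(s)\le C\big(I(s)-I(s+r)\big).$$
So $I(s+r)\le(1-1/C)I(s)$. This is the first estimate, and integration in $s$ gives the second.
\end{proof}

\subsection{Variation of the capacity}\label{ca:va}

Let $f$ be a smooth path of immersions with velocity $h$. The metrics $g(t)$ and $g(t')$ are bi-Lipschitz equivalent with a constant that tends to $1$ as $t'\to t$. So $\log\Cap_r(x)$ is continuous in $t$, uniformly in $x$. Write
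$$D_-\phi(t)=\liminf_{\tau\downarrow0}\frac{\phi(t)-\phi(t-\tau)}\tau .$$

\begin{lem*}
Let $0<r\le\rho\le1$ and $B=B(x,\rho)$. With constants that depend only on $m$ and $N$,
\begin{align*}
D_-\log\Cap_r(x)\ge{}&-C\min\Big\{\sup_B|\alpha|,\ r\sup_B\big(|\nabla h|+|\nabla^2h|\big)\Big\}\\
&-Ce^{-c\rho/r}\big(\|\nabla h\|_{L^\infty}+\|\nabla^2h\|_{L^\infty}\big).
\end{align*}
\end{lem*}

\begin{proof}
Let $u$ be the minimizer at time $t$. Let $Y$ be a smooth vector field on $M$ with $Y(x)=0$, and let $\varphi_\tau$ be its flow. The metrics $g(t-\tau)$ and $\varphi_\tau^*g(t-\tau)$ give $x$ the same capacity. Using $u$ as a test function for the second metric, one gets
\begin{equation}\label{eq:dcap}
D_-\Cap_r(x)\ge-C\int_M|\p_tg-\mathcal L_Yg|\,e(u)\vol(g).
\end{equation}
The choice $Y=0$, together with \eqref{eq:var} and lemma~\ref{ca:de}, gives the first bound in the minimum.

For the second bound let $d_N$ be the distance from $f(x)$ in $N$. Let $\psi$ be the vector field $\grad(d_N^2/2)$, multiplied by a fixed cutoff function of $d_N$ that is supported within the injectivity radius and equals $1$ near $0$. Then
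$$|\psi|+|\nabla\psi-\on{Id}|\le C\min(d_N,1).$$
Define $Y$ by $g(Y,X)=\g(\nabla_Xh,\psi\circ f)$. Then $Y(x)=0$ and
$$\mathcal L_Yg=2\on{Sym}\Big(\g(\nabla^2h,\psi\circ f)+\g\big(\nabla h,(\nabla\psi).Tf\big)\Big).$$
Subtract this from \eqref{eq:var} and use $d_N\circ f\le d(x,\cdot)$. The result is
$$|\p_tg-\mathcal L_Yg|\le C\min\big(d(x,\cdot),1\big)\big(|\nabla h|+|\nabla^2h|\big).$$
Now insert this in \eqref{eq:dcap} and apply lemma~\ref{ca:de} inside and outside of $B$.
\end{proof}

\section{Stretching excludes collapse}\label{st}

In this section
$$q=m^2,\qquad l=32q(m^2+1).$$
Note that $l+m+4\le42m^4\le k$ for $m\ge2$.

\subsection{Slowly varying tensor fields}\label{st:sl}

A tensor field with bounded $l$-th derivative is almost a polynomial along short geodesics. The next lemma draws a consequence of Remez type. It needs no information on the curvature of $M$. Tensors at a point $y'$ of a ball with center $y$ are always compared with tensors at $y$ by parallel transport along one minimal geodesic.

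\begin{lem*}
Let $\mathcal W$ be a finite family of tensor fields, built from $TM$ and $E$, with $|\nabla^lW|\le\Lambda$ on $M$. Let $x\in M$, $\rho\in(0,1]$ and $\ep\in(0,1)$. Then there is a ball $B'=B(y,c\rho)\subset B(x,\rho)$ such that for all $W\in\mathcal W$ and $y'\in B'$
\begin{align}
\sup_{B(x,2\rho)}|W|&\le C\big(|W(y')|+\rho^l\big),\label{eq:large}\\
|W(y')-W(y)|&\le\ep\big(|W(y)|+\rho^l\big).\label{eq:stable}
\end{align}
The constants depend only on $m$, $\Lambda$, $\ep$ and the number of fields.
\end{lem*}

\begin{proof}
Put $[W]=\sup_{B(x,4\rho)}|W|+\rho^l$. Along a geodesic of length $6\rho$, and in a parallel frame, $W$ differs from its Taylor polynomial of degree $l-1$ by at most $C\rho^l$. All norms on the space of such polynomials are equivalent. Hence, for $z\in B(x,2\rho)$ and $0<\nu\le1$,
$$[W]\le C_\nu\Big(\sup_{B(z,\nu\rho)}|W|+\rho^l\Big),\qquad \rho\,|\nabla W(z)|\le C[W].$$

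Let a ball $B(z,\nu\rho)\subset B(x,\rho)$ be given. By the first inequality, $B(z,\nu\rho/2)$ contains a point where $|W|+\rho^l\ge c_\nu[W]$. By the second, the same holds with $c_\nu/2$ on a ball of radius $c'_\nu\rho$ inside $B(z,\nu\rho)$. Repeat this step for each $W\in\mathcal W$, starting from $B(x,\rho)$. This gives \eqref{eq:large}. A last reduction of the radius gives \eqref{eq:stable}, again by the second inequality.
\end{proof}

\subsection{Rigidity of the tangent space}\label{st:ri}

The following lemma is the core of this work. The example in section~\ref{in:fl} shows that it is false for $K=0$ and $m\ge3$.

\begin{lem*}
There are constants $\rho_0,c,C>0$, depending only on $m$ and $N$, with the following property. Let $f\in\Imm$, and let $h\in\Gamma(E)$ satisfy $|\nabla^jh|\le1$ for $1\le j\le l+4$. Suppose that $0<\rho\le\rho_0$ and $|\alpha(x)|\ge\rho^q$. Then there is a ball $B'=B(y,c\rho)$ such that:
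\begin{enumerate}
\item There is a smooth map $u:B'\to\R^{m-1}$ such that all $m-1$ singular values of $du$ lie in $[c,2]$.
\item $\sup_{B(x,2\rho)}|\nabla^jh|\le C\big(\inf_{B'}|\nabla^jh|+\rho^l\big)$ for $j=1,2$.
\end{enumerate}
\end{lem*}

\begin{proof}
Constants $c_0,C_0$ depend only on $m$ and $n$. Small numbers $\ep_1$, $\ep$ and $\rho_0$ are chosen in this order. Put $\delta=\rho^{8q}$, so that $\rho^l=\delta^{4m^2+4}$.

\smallskip\noindent\emph{Step 1: Choice of the ball.}
Put $w=|\nabla h|^2$ and $s=\nabla_{\grad w}h$. Let $U$ be either $\nabla h:TM\to E$ or $s:\R\to E$. Then $Q=UU^*$ is a non-negative endomorphism of $E$ of rank at most $m$. Let $\sigma_i$ be the elementary symmetric functions of its eigenvalues, and let
$$Q_j=\sum_{i=0}^j(-1)^i\sigma_{j-i}Q^i$$
be its Newton transformations. Let $\mathcal W$ consist of $\nabla h$, $\nabla^2h$ and, for both choices of $U$, the fields
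$$[\omega,Q],\qquad \sigma_j,\qquad Q_j,\qquad[\omega,Q_j]\qquad(1\le j\le m).$$
By \eqref{eq:ricci}, each of these is a universal polynomial in $\nabla h,\dots,\nabla^4h$. So $|\nabla^lW|\le C$ for $W\in\mathcal W$, although nothing is known about $\nabla\omega$. Let $B'$ be the ball given by lemma~\ref{st:sl}. Then (2) holds by \eqref{eq:large}.

\smallskip\noindent\emph{Step 2: For one of the two choices of $U$,}
\begin{equation}\label{eq:tang}
|U^*\beta|\ge\delta\quad\text{on }B'.
\end{equation}
Put $\eta=\rho^{7q}$. Suppose first that $|[\omega,UU^*]|\ge\eta$ somewhere in $B(x,\rho)$, for one of the two choices. Then $|[\omega,UU^*]|\ge c\eta$ on $B'$ by \eqref{eq:large}, and \eqref{eq:tang} follows from lemma~\ref{no:al}(2).

Now suppose that both commutators are smaller than $\eta$ on $B(x,\rho)$. Let $Q=\nabla h(\nabla h)^*$ and $\lambda=\Tr(PQ)/m=|\alpha|^2/m$. Consider a point of $B(x,\rho)$ where $\lambda\ge\lambda(x)/2$. There $\lambda\ge c\rho^{2q}$. By lemma~\ref{no:al}(1),
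$$Q=\lambda P+(1-P)Q(1-P)+O(\eta).$$
The term $\lambda P$ already has $m$ eigenvalues much larger than $\eta$, and $Q$ has rank at most $m$. So the second term is $O(\eta)$ too. Therefore
$$w=m\lambda+O(\eta),\qquad \alpha^*\alpha=\beta^*Q\beta=\lambda\on{Id}+O(\eta).$$
Since $\alpha$ is a square matrix, $|s^*\beta|^2=|\alpha^*\grad w|^2\ge\frac\lambda2|dw|^2$. Lemma~\ref{no:al}(4) now gives
$$|dw|^2\le C\eta/\lambda\le C\rho^{5q}.$$

Follow a minimal geodesic from $x$ within $B(x,\rho)$. As long as $\lambda\ge\lambda(x)/2$, the last two displays give $\lambda=\lambda(x)+O(\rho^{5q/2})\ge\frac34\lambda(x)$. By continuity this holds on all of $B(x,\rho)$. So \eqref{eq:tang} holds with $U=\nabla h$.

\smallskip\noindent\emph{Step 3: A slowly varying projection.}
Fix $U$ with \eqref{eq:tang}. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $Q=UU^*$. Then $c\delta^2\le\lambda_1\le C$ on $B'$, and $\lambda_{m+1}=0$. Let $j\le m$ be the first index with
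$$\lambda_{j+1}(y)\le\delta^3\lambda_j(y).$$
For $i\le j$ one has $\lambda_i(y)\ge c\delta^{3i-1}$, and so $\sigma_i(y)\ge c\delta^{2m^2}$. By \eqref{eq:stable}, on $B'$,
$$|\sigma_i-\sigma_i(y)|\le2\ep\,\sigma_i(y)\quad(i\le j),\qquad \sigma_{j+1}\le2\sigma_{j+1}(y)+\rho^l .$$
Since $\sigma_i\asymp\lambda_1\cdots\lambda_i$, it follows that on $B'$
$$\frac{\lambda_{j+1}}{\lambda_j}\asymp\frac{\sigma_{j+1}\sigma_{j-1}}{\sigma_j^2}\le C\delta^3+C\rho^l\delta^{-4m^2}\le C\delta^3 .$$

So the projection $\Pi$ onto the eigenspaces of $\lambda_1,\dots,\lambda_j$ is continuous on $B'$. On the $i$-th eigenvector of $Q$, the eigenvalue of $Q_j$ is the $j$-th elementary symmetric function of the eigenvalues other than $\lambda_i$. Hence
$$Q_j=\sigma_j\big(1-\Pi+O(\delta^3)\big),\qquad[\omega,Q_j]=-\sigma_j\big([\omega,\Pi]+O(\delta^3)\big).$$
Define $a,b,D$ as in lemma~\ref{no:al}(3). Apply \eqref{eq:stable} to $Q_j$ and $[\omega,Q_j]$ and divide by $\sigma_j$. This gives, for $y'\in B'$,
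\begin{equation}\label{eq:proj}
|\Pi(y')-\Pi(y)|\le C_0\ep,\qquad|D(y')-D(y)|\le C_0\ep|D(y)|+C\delta^3 .
\end{equation}
Moreover $\delta\le|U^*\beta|\le C\|a\|+C\lambda_{j+1}^{1/2}\le C\|a\|+C\delta^{3/2}$. So
\begin{equation}\label{eq:a}
\|a\|\ge c\delta\quad\text{on }B'.
\end{equation}

\smallskip\noindent\emph{Step 4: There is a subspace $V\subset E_y$ of dimension $m-1$ with}
\begin{equation}\label{eq:V}
|t^*\beta(y')|\ge c|t|\qquad\text{for all }t\in V,\ y'\in B'.
\end{equation}
Recall that $|D|\asymp\|a\|\,\|b\|$ and $\|a\|^2+\|b\|^2\ge1$. Suppose that one of $\|a\|,\|b\|$ is at most $\ep_1$ at $y$. Then $|D|\le C_0\ep_1$ on $B'$ by \eqref{eq:proj}. By continuity, the same one of the two norms is at most $C_0\ep_1$ on all of $B'$. There are three cases.

\emph{Case $\|b(y)\|\le\ep_1$.} Then $\Pi(y)\beta(y')$ is within $C_0(\ep_1+\ep)$ of the isometry $\beta(y')$. Since $\Pi$ has rank at most $m$, its rank is $m$. Any hyperplane $V$ in $\im\Pi(y)$ satisfies \eqref{eq:V}.

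\emph{Case $\|a(y)\|\le\ep_1$.} Then $b$ is almost isometric on $B'$, and $|D|\asymp\|a\|$ there. By \eqref{eq:a}, the term $C\delta^3$ in \eqref{eq:proj} is negligible against $\ep\|a(y)\|$. So
$$|D(y')-D(y)|\le C_0\ep\|a(y)\|,\qquad\|a(y')\|\le C_0\|a(y)\|.$$
Choose a unit vector $s_0\in\im\Pi(y)$ such that the one-form $\theta=s_0^*a(y)$ has norm $\|a(y)\|$. Put $V=b(y)(\ker\theta)$. For a unit vector $t\in V$, the form $t^*b(y)$ has norm at least $\frac12$ on $\ker\theta$. Hence
$$|\g(t,D(y)s_0)|=|(t^*b(y))\wedge\theta|\ge c_0\|a(y)\|.$$
For small $\ep$ the same holds for $D(y')$, with $c_0/2$. On the other hand,
$$|\g(t,D(y')s_0)|\le C_0|t^*b(y')|\,\|a(y')\|\le C_0|t^*b(y')|\,\|a(y)\| .$$
So $|t^*b(y')|\ge c_0$. Finally $t^*\beta(y')=t^*b(y')+O(\ep)$, because $\Pi(y)t=0$. This proves \eqref{eq:V}.

\emph{Case $\|a(y)\|,\|b(y)\|>\ep_1$.} Say that a vector is of the first type if it lies in $\im\Pi(y)$, and of the second type if it lies in $\ker\Pi(y)$. Apply the Cauchy--Binet formula in an orthonormal basis of such vectors. It yields unit vectors $t_1,\dots,t_m$, each of one of the two types, such that the forms $\theta_i=t_i^*\beta(y)$ satisfy $|\theta_1\wedge\dots\wedge\theta_m|\ge c_0$. If only one type occurs, exchange a suitable $t_i$ for a unit vector $t$ of the other type with $|t^*\beta(y)|>\ep_1$. Then both types occur, and $|\theta_1\wedge\dots\wedge\theta_m|\ge c_0\ep_1$.

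Let $X\in T_yM$ be a unit vector. Some $|\theta_i(X)|$ is bounded below in terms of $\ep_1$. Choose $t_{i'}$ of the type opposite to that of $t_i$. Since the forms are uniformly independent, $|i_X(\theta_i\wedge\theta_{i'})|\ge c_1$, where $c_1>0$ depends only on $\ep_1,m,n$. Put $\theta_i'=t_i^*\beta(y')$. By lemma~\ref{no:al}(3) and \eqref{eq:proj},
$$\theta_i'\wedge\theta_{i'}'=\theta_i\wedge\theta_{i'}+O(\ep).$$
For small $\ep$ it follows that $|\theta'_i(X)|+|\theta'_{i'}(X)|\ge c_1/2$. As $X$ was arbitrary, $\theta'_1,\dots,\theta'_m$ are uniformly independent. So $V=\on{span}(t_1,\dots,t_{m-1})$ satisfies \eqref{eq:V}.

\smallskip\noindent\emph{Step 5: The map $u$.}
Put $u=\on{pr}_V\circ\exp_{f(y)}^{-1}\circ f$. Along a curve of length at most $\rho$ from $f(y)$, parallel transport in $N$ differs by $O(\rho)$ from the identification of tangent spaces given by normal coordinates. So $du(y')=\on{pr}_V\beta(y')+O(\rho)$, and (1) follows from \eqref{eq:V}.
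\end{proof}

\subsection{A dichotomy}\label{st:di}

\begin{lem*}
For each $\kappa>0$ there are constants $r_0,C>0$, depending only on $\kappa$, $m$, $N$ and $k$, with the following property. Let $r\le r_0$ and $\rho=r^{1/m}$, and suppose that $\Cap_r\ge\kappa$ on $M$. Then every $h\in\Gamma(E)$ and every ball $B=B(x,\rho)$ satisfy
$$\min\Big\{\sup_B|\alpha|,\ r\sup_B\big(|\nabla h|+|\nabla^2h|\big)\Big\}\le C\rho^{1/2}\|h\|_k .$$
\end{lem*}

\begin{proof}
Normalize $h$ so that $\max_{j\le k-m}\|\nabla^jh\|_{L^\infty}=1$. By \eqref{eq:sob},
$$\|h\|_k\ge cr^{m/2}=c\rho^{m^2/2}.$$
One may assume that $|\alpha(x')|\ge\rho^{1/2}\|h\|_k$ at some $x'\in B$. Then $|\alpha(x')|\ge\rho^q$ for small $r$, since $(m^2+1)/2<m^2$. Also $l+4\le k-m$. So lemma~\ref{st:ri} applies at $x'$. Let $B'=B(y,c\rho)$ and $u$ be given by that lemma.

Lift the rays from $u(y)$ orthogonally to the fibers of $u$. This shows that the image of $B(y,c\rho/2)$ contains a ball of radius $c'\rho$ in $\R^{m-1}$. In this ball choose at least $c''(\rho/r)^{m-1}$ points at mutual distance at least $4r$. Choose a preimage of each in $B(y,c\rho/2)$. For small $r$ the $r$-balls around these preimages lie in $B'$. They are disjoint, because $\|du\|\le2$. By lemma~\ref{ca:so},
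$$\Vol B'\ge c\,(\rho/r)^{m-1}r^m=c\,r^2/\rho .$$
Therefore $\inf_{B'}|\nabla^jh|\le C\rho^{1/2}r^{-1}\|h\|_k$ for $j=1,2$. Moreover $\rho^l\le C\|h\|_k$ and $B\subset B(x',2\rho)$. Part (2) of lemma~\ref{st:ri} now gives
$$r\sup_B\big(|\nabla h|+|\nabla^2h|\big)\le C\rho^{1/2}\|h\|_k.\qedhere$$
\end{proof}

\section{Geodesic distance}\label{ge}

\subsection{The Sobolev inequality on metric balls}\label{ge:so}

\begin{thm*}
Let $f_0\in\Imm$. There is a constant $C$, depending only on $N$, $G$ and the isometry class of $f_0^*\g$, with the following property. If $f$ is joined to $f_0$ by a smooth path of length at most $L$, then
$$\|\nabla^jh\|_{L^\infty}\le C(1+L)^{m^2}\|h\|_G\qquad\text{for all }h\in T_f\Imm,\quad 0\le j\le k-m .$$
\end{thm*}

\begin{proof}
Choose $\kappa>0$ such that $\Cap_r\ge2\kappa$ for $f_0^*\g$ and all $r\le1$. Let $r\le r_0$ and $\rho=r^{1/m}$. Consider an initial time interval of the path on which $\inf_M\Cap_r\ge\kappa$. On this interval combine lemmas \ref{ca:va} and \ref{st:di}. The last term in lemma~\ref{ca:va} is at most $Ce^{-c\rho/r}r^{-m/2}\|f_t\|_k$ by \eqref{eq:sob}, and $\rho/r\ge r^{-1/2}$. So for every $x\in M$
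$$D_-\log\Cap_r(x)\ge-C_1\rho^{1/2}\|f_t\|_G ,$$
where $C_1$ depends on $\kappa$ but not on $r$ or on the path. A continuous function with $D_-\ge0$ is non-decreasing. Hence, on the interval,
$$\log\Cap_r(x)\ge\log(2\kappa)-C_1\rho^{1/2}L .$$

Now fix $r$ by $\rho^{1/2}=c/(1+L)$, with $c$ so small that $r\le r_0$ and $C_1c<\log2$. Then $\inf_M\Cap_r>\kappa$ on the interval. By continuity the interval is the whole path. The claim follows from \eqref{eq:sob}, since $r^{-m/2}=((1+L)/c)^{m^2}$.
\end{proof}

\subsection{Sobolev versus Fr\'echet distance}\label{ge:fr}

The Fr\'echet distance of two shapes is
$$\dist_\infty(F_0,F_1)=\inf\,\sup_{x\in M}\dist_N\big(f_0(x),f_1(x)\big),$$
where the infimum is over all immersions $f_0,f_1$ that represent $F_0,F_1$. The geodesic distance $\dist_G(F_0,F_1)$ is the infimum of the lengths of smooth paths between such representatives.

\begin{cor*}
For each $F_0\in B_i$ there is a constant $C$ such that, for all $F_1\in B_i$,
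$$\dist_\infty(F_0,F_1)\le C\dist_G(F_0,F_1)\big(1+\dist_G(F_0,F_1)\big)^{m^2}.$$
\end{cor*}

\begin{proof}
Along a path of length $L$ that starts at a representative of $F_0$, each point of $M$ moves by at most $\int\|f_t\|_{L^\infty}dt\le CL(1+L)^{m^2}$.
\end{proof}

This is part (4) of theorem~\ref{in:co}.

\section{Completeness}\label{co}

\subsection{Sobolev immersions}\label{co:so}

Embed $N$ as a closed submanifold of some Euclidean space, and fix a finite atlas on $M$. This defines norms $\|\cdot\|_{H^k}$ and $\|\cdot\|_{C^1}$ that do not depend on $f$. The space $\Imm^k$ is open in the Hilbert manifold $H^k(M,N)$, and $\Imm$ is dense in it.

In a chart put $\mathbf f=(f,\p f)$ and $\mathbf h=(h,\p h)$. The Christoffel symbols of $g$ have the form $\Phi(\mathbf f)\,\p\mathbf f+\Phi(\mathbf f)$. Here and below $\Phi$ stands for smooth functions on the set of $1$-jets of immersions. By induction, for $j\le k$,
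\begin{equation}\label{eq:chart}
\nabla^jh=\p^jh+\sum\Phi(\mathbf f)\,\p^{i_1}\mathbf f\cdots\p^{i_p}\mathbf f\;\p^{i}\mathbf h ,
\end{equation}
where $i_1+\dots+i_p+i\le k-1$ and $i\le k-2$ in every term. With $\nu=k-1$, the Gagliardo--Nirenberg inequality \cite{Ni} states that
$$\|\p^iv\|_{L^{2\nu/i}}\le C\|v\|_{L^\infty}^{1-i/\nu}\|v\|_{H^\nu}^{i/\nu}.$$
Together with H\"older's inequality it bounds the $L^2$-norm of a term in the sum \eqref{eq:chart} by
$$C\big((1+\|f\|_{H^k})\|h\|_{C^1}\big)^{1-i/\nu}\|h\|_{H^k}^{i/\nu}.$$
Since $i<\nu$, Young's inequality gives
\begin{equation}\label{eq:tame}
\|h\|_{H^k}\le C\|h\|_G+C(1+\|f\|_{H^k})\|h\|_{C^1}.
\end{equation}
The constant is uniform as long as the $1$-jet of $f$ stays in a compact set of $1$-jets of immersions.

The products in \eqref{eq:chart} are bounded multilinear maps from $H^{k-1}$ to $L^2$. So $G$ extends to a smooth metric on $\Imm^k$. By \eqref{eq:tame} and the interpolation inequality $\|h\|_{C^1}\le\ep\|h\|_{H^k}+C_\ep\|h\|_{L^2}$, this metric is \emph{strong}: it induces the $H^k$-topology on each tangent space.

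\subsection{Bounds on metric balls}\label{co:ba}

\begin{lem*}
Let $\mathcal B$ be a ball of finite radius in $(\Imm^k,\dist_G)$. Then the $1$-jets of all $f\in\mathcal B$ lie in one compact set of $1$-jets of immersions, and there is a constant $C$ with
$$\|f\|_{H^k}\le C,\qquad\|h\|_{H^k}\le C\|h\|_G\qquad\text{for }f\in\mathcal B,\ h\in T_f\Imm^k .$$
\end{lem*}

\begin{proof}
One may assume that the center $f_0$ is smooth. Paths in $\Imm^k$ can be approximated, together with their lengths, by smooth paths of smooth immersions. So it suffices to prove the bounds along smooth paths that start at $f_0$ and have length at most $L$.

By theorem~\ref{ge:so},
$$\int\big(\|f_t\|_{L^\infty}+\|\nabla f_t\|_{L^\infty}\big)dt\le C.$$
So $f(M)$ stays in a compact subset of $N$, and $C^{-1}f_0^*\g\le g\le Cf_0^*\g$ by \eqref{eq:var}. This is the claim about $1$-jets.

Theorem~\ref{ge:so} then gives $\|h\|_{C^1}\le C\|h\|_G$, and \eqref{eq:tame} becomes
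$$\|h\|_{H^k}\le C(1+\|f\|_{H^k})\|h\|_G .$$
Gronwall's inequality with $h=f_t$ bounds $\|f\|_{H^k}$. The last claim follows.
\end{proof}

\subsection{Metric completeness}\label{co:me}

\begin{thm*}
$(\Imm^k,\dist_G)$ is a complete metric space.
\end{thm*}

\begin{proof}
A Cauchy sequence eventually lies in a metric ball. Almost shortest paths between its elements lie in a larger ball. By lemma~\ref{co:ba} the sequence is Cauchy in $H^k$, and its limit is an immersion into $N$. Since $G$ is continuous on $\Imm^k$, the sequence also converges for $\dist_G$.
\end{proof}

\subsection{Geodesic completeness}\label{co:ge}

\begin{thm*}
Every geodesic in $\Imm^k$ exists for all time. If its initial position and velocity are smooth, then it is a smooth path in $\Imm$.
\end{thm*}

\begin{proof}
A smooth strong metric has a smooth exponential mapping, and metric completeness implies geodesic completeness \cite[VIII, proposition~6.5]{La}. This gives the first claim.

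The second claim follows by the argument of Ebin and Marsden \cite{EM}. Let $v\in T\Imm$ and $x\in M$. Choose vector fields $X_1,\dots,X_m$ that form a basis at $x$, and let
$$\varphi_s=\on{Fl}^{X_1}_{s_1}\circ\dots\circ\on{Fl}^{X_m}_{s_m}.$$
Since $v$ is smooth, $s\mapsto v\circ\varphi_s$ is a smooth map into $T\Imm^k$. Composition with $\varphi_s$ is an isometry of $\Imm^k$. Hence
$$\exp(tv)\big(\varphi_s(x)\big)=\exp(t\,v\circ\varphi_s)(x),$$
and the right hand side is smooth in $(t,s)$. As $s\mapsto\varphi_s(x)$ parametrizes a neighborhood of $x$, the geodesic is smooth on $\R\times M$.
\end{proof}

A geodesic with horizontal initial velocity stays horizontal and projects to a geodesic in $B_i$ \cite[section~4.8]{BHM}. So parts (1) and (2) of theorem~\ref{in:co} are proven.

\subsection{Minimizing geodesics}

\begin{thm*}
Any two elements of a connected component of $\Imm^k$ are joined by a minimizing geodesic.
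\end{thm*}

\begin{proof}
Take paths $f^\mu:[0,1]\to\Imm^k$ between the two elements, whose energies tend to the squared distance. They lie in a metric ball. By lemma~\ref{co:ba} they are bounded in $H^1([0,1],H^k)$. A subsequence converges weakly in this space, and uniformly in $C^1(M)$, to a path $f$ in $\Imm^k$ with the same endpoints.

Consider a term of \eqref{eq:chart} with $f=f^\mu$ and $h=f^\mu_t$, in a fixed chart. For each $t$, the fields $\mathbf f^\mu$ converge weakly in $H^{k-1}$, hence uniformly together with their derivatives of order at most $k/2$. At most one of $i_1,\dots,i_p$ exceeds $k/2$. So the coefficient of $\p^i\mathbf h$ converges weakly in $L^2$, and therefore strongly in $H^{-1}$. By dominated convergence it converges in $L^2([0,1],H^{-1})$. The factor $\p^i\mathbf h$ converges weakly in $L^2([0,1],H^1)$, because $i\le k-2$. Thus the product converges in the sense of distributions.

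Consequently $\nabla^jf^\mu_t$ converges to $\nabla^jf_t$ in the sense of distributions. It is bounded in $L^2([0,1]\times M)$, so it converges weakly there. The metrics that enter \eqref{eq:G} converge uniformly. Hence the energy of $f$ is at most the squared distance. An energy minimizing path for a smooth strong metric is a geodesic.
\end{proof}

This is part (3), and the proof of theorem~\ref{in:co} is complete.

\end{document}
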